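\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lex}{<_{\mathit{lex}}}
\renewcommand{\phi}{\varphi}

\title{An optimal infinite Ramsey theorem\\for the homogeneous pseudotree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homogeneous pseudotree has a precompact Ramsey expansion, yet each of its finite substructures with two incomparable elements has infinite big Ramsey degree. Hubi\v cka and Kone\v cn\'y asked for an infinite Ramsey theorem which is optimal even in such a situation. We prove one for both the two-branching and the infinitely branching pseudotree. We sort the finite substructures into countably many explicit types so that every type occurs in every copy of the pseudotree, and every finite coloring of a type is constant on some copy. The pseudotree expanded by these types also satisfies the Galvin--Prikry theorem for Borel colorings of its self-embeddings. Its orbit closure is a metrizable completion flow whose pointed completion-flow extensions are all almost one-to-one.

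\bigskip
\noindent\textbf{Key Words and Phrases:} big Ramsey degrees, big Ramsey structures, pseudotrees, idempotent ultrafilters, completion flows

\bigskip
\noindent\textbf{AMS Subj.\ Classification (2020):} 05D10, 05C55, 03E02, 37B05
\end{abstract}

\section{Introduction}

The infinite Ramsey theorems of Devlin for the rationals \cite{devlin} and of Sauer for the Rado graph \cite{sauer} have a common form. The copies of a finite structure fall into finitely many types, no type can be avoided, and each type can be made monochromatic. Zucker \cite{zucker} abstracted this form into the notion of a big Ramsey structure and related it to the dynamics of the automorphism group. The notion presupposes that the big Ramsey degrees are finite.

The homogeneous pseudotree, that is, the generic countable meet-tree, is among the simplest structures for which this fails. Chodounsk\'y, Eskew and Weinert \cite{cew} showed that singletons have big Ramsey degree 1 in both its two-branching and its infinitely branching version, while every finite substructure containing incomparable elements has infinite degree. Chodounsk\'y, Dobrinen and Weinert \cite{cdw} then proved that finite chains have finite degrees in the two-branching version. These results give no Ramsey theorem for substructures other than chains.

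Hubi\v cka and Kone\v cn\'y \cite{hk} posed the problem of proving an infinite Ramsey theorem for the countable atomless Boolean algebra or for the pseudotree, and of showing that it is optimal even where the big Ramsey degrees are infinite. They also asked for a notion of big Ramsey structure suited to this setting, and for its counterpart in topological dynamics.

We solve the first problem for both versions of the pseudotree. In Section~\ref{sec.types} we code points by infinite words and define the type of a finite set. A type records how the words split and how their changes of direction alternate, and forgets those changes that an embedding can insert. In Section~\ref{sec.rec} we show that every type occurs in every copy of the pseudotree. In Section~\ref{sec.ramsey} we show that every type can be made monochromatic, and extend this to Borel colorings of infinite copies. Theorems of the latter kind were obtained for binary free amalgamation classes, where the degrees are finite, by Dobrinen and Zucker \cite{dz}.

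In Section~\ref{sec.opt} we put the two halves together and explain in what sense the result is optimal. In Section~\ref{sec.flow} we prove a maximality property of the associated completion flow, which we offer as an answer to the question about dynamics. We do not consider the Boolean algebra.

Several ingredients come from earlier work. Diagonal sets and their types go back to \cite{devlin,sauer}, and the pseudotree is decomposed into rays in \cite{cdw}. The alternations that our types record are what produces infinite degrees in \cite{cew}, and a similar phenomenon for the topological space $\QQ$ is due to Baumgartner \cite{baum}. Our Ramsey theorem is a relative of the Milliken--Taylor theorem. We prove it by the Galvin--Glazer method, using comparable idempotents as in \cite{bbh}, and we pass to Borel colorings through ultrafilter trees as in \cite[Chapter~7]{tod}.

\section{Preliminaries}

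\paragraph{Big Ramsey degrees.}
We write $\Emb(A,K)$ for the set of embeddings of $A$ into $K$. A \emph{copy} of $A$ is the image of an embedding. For finite $A$, the \emph{big Ramsey degree} $T(A,K)$ is the least $t$ such that every finite coloring of $\Emb(A,K)$ takes at most $t$ values on $\eta\circ\Emb(A,K)$ for some $\eta\in\Emb(K,K)$. It is $\infty$ if there is no such $t$. A subset of $\Emb(A,K)$ is \emph{unavoidable} if it meets $\eta\circ\Emb(A,K)$ for every $\eta\in\Emb(K,K)$.

\begin{DEF}\label{def.brs}
An expansion $K^*$ of a countable structure $K$ by countably many relations is a \emph{generalized big Ramsey structure} for $K$ if
\begin{itemize}
\item[(B1)] every copy of $K$ inside $K^*$ contains a copy of $K^*$, and
\item[(B2)] $T(B,K^*)=1$ for every finite substructure $B$ of $K^*$.
\end{itemize}
\end{DEF}

If each finite substructure of $K$ has only finitely many expansions occurring in $K^*$, then $K^*$ is a big Ramsey structure in the sense of \cite{zucker}. Condition (B1) rules out trivial expansions, such as the one that names every point.

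\paragraph{Pseudotrees.}
A \emph{meet-tree} is a partial order in which the predecessors of each element form a chain and any two elements $x,y$ have a meet $x\wedge y$. Embeddings preserve meets, and substructures are closed under meets. The \emph{cones at $x$} are the classes of the equivalence relation $y\wedge y'>x$ on $\{y:y>x\}$.

For $k\in\{2,\omega\}$, the \emph{homogeneous pseudotree} $\Psi_k$ is the Fra\"\i ss\'e limit of the finite meet-trees with at most $k$ cones at each element. It is the unique countable dense meet-tree which has no least element and has exactly $k$ cones at each element. We fix $k\in\{2,\omega\}$ and write $\Psi=\Psi_k$.

\paragraph{Ultrafilters.}
For a semigroup $S$, the space $\beta S$ of ultrafilters is a semigroup under
\[
U\in rr' \iff \{v:\{w:vw\in U\}\in r'\}\in r,
\]
and each map $r\mapsto rr'$ is continuous. Homomorphisms of semigroups extend to continuous homomorphisms of these spaces. If $\chi$ is a finite coloring of $S$, then $\chi(r)$ denotes the color whose class belongs to $r$. Thus $\chi(vr')=\chi(rr')$ for $r$-almost all $v$.

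We use three classical results.
\begin{itemize}
\item (Ellis--Numakura, see \cite{hs}.) A nonempty compact Hausdorff semigroup in which all maps $r\mapsto rr'$ are continuous has an idempotent.
\item (Pestov \cite{pestov}.) Every continuous action of $\Aut(\QQ,<)$, with the topology of pointwise convergence, on a nonempty compact Hausdorff space has a fixed point.
\item (Martin, see \cite[Theorem~20.5]{kechris}.) Games of length $\omega$ with moves in an arbitrary set and Borel payoff are determined.
\end{itemize}

\section{Diagonal sets and their types}\label{sec.types}

We use words over the ordered alphabet $L<W<E<R$. A finite word is \emph{waiting} if it ends in $W$, and \emph{free} otherwise; the empty word is free. A \emph{path} is a word in which each letter is allowed after the preceding prefix, according to the table
\[
\begin{array}{c|c|c}
&\text{after a free word}&\text{after a waiting word}\\\hline
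k=2&L,\ W,\ E,\ R&W\\
k=\omega&L,\ W,\ R&W,\ E
\end{array}
\]
A \emph{point} is an infinite path whose letters are eventually all $W$.

Let $u$ be a path which is empty or ends in $E$. The \emph{ray with root $u$} consists of the points $usW^\omega$ with $s\in\{L,R\}^*$. Ordered lexicographically, it is a copy of $\QQ$. Place the ray with root $vE$ immediately above the point $vW^\omega$. Then each point has one ray placed above it if $k=2$, and infinitely many if $k=\omega$. Its own ray accounts for one more cone. So the points form a copy of $\Psi$, with which we identify $\Psi$.

For a word $v$, let $v^\downarrow$ be the word of the same length obtained by replacing the first $E$ and all later letters by $W$. If $v$ has no $E$, then $v^\downarrow=v$. Meets are computed as follows:
\begin{equation}\label{eq.meet}
\text{if } x=uv\lex y \text{ and $u$ is the longest common prefix, then } x\wedge y=uv^\downarrow.
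\end{equation}

For a nonempty set $X$ of points, let $X_n$ be the lexicographically ordered set of prefixes of length $n$ of its elements. We call these the \emph{nodes of $X$ on level $n$}. The \emph{letters at} $u\in X_n$ are those $c$ with $uc\in X_{n+1}$. The node $u$ is \emph{quiet} if there is only one letter at $u$, and this letter is $L$ or $R$, or else it is $W$ and $u$ is waiting. By a \emph{quiet extension} of a word we mean an extension by letters $L,R$ if the word is free, and by letters $W$ if it is waiting.

\begin{DEF}
A nonempty set $X$ of points is \emph{diagonal} if each level contains at most one node which is not quiet, and the set of letters at such a node is
\[
\{L,R\}\ \text{(a \emph{fork})},\quad \{W\}\ \text{(a \emph{stop})},\quad \{E\}\ \text{(an \emph{exit})},\quad\text{or}\quad \{W,E\}\ \text{(a \emph{branching})}.
\]
The \emph{event} on that level consists of the kind of this node and its position in the level. The \emph{trace} of $X$ is the sequence of its events, in order of level.
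\end{DEF}

Nonempty subsets of diagonal sets are diagonal. A node of a diagonal set is \emph{fresh} if no event occurs on a lower level, or if the last event on a lower level is an exit or a branching and the node extends the word obtained there by appending $E$. For $k=2$, a \emph{turn} is an exit. For $k=\omega$, a \emph{turn} is a stop together with the next event, provided that this next event is an exit on the same branch.

\begin{DEF}
A turn is \emph{redundant} if it begins at a fresh node. An event is \emph{essential} if it does not belong to a redundant turn. The \emph{type} of a finite diagonal set is the sequence of its essential events.
\end{DEF}

A turn does not change the number of nodes, and it leads from a free node to a free one. So inserting a turn at a fresh node, immediately after the event that made it fresh or at the very beginning, does not change the type.

\begin{LEM}\label{lem.sub}
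If two finite diagonal sets have the same type, then the lexicographically increasing bijection between them preserves the types of all nonempty subsets.
\end{LEM}
\begin{proof}
The trace of $X$ tells us which elements of $X$, identified by their lexicographic rank, pass through each event, and by which letter. Hence it determines the trace of each subset $Y$. The trace of $X$ is obtained from its type by inserting turns at fresh nodes. A fresh node of $X$ is either not a node of $Y$, or is a fresh node of $Y$. So each insertion either leaves the trace of $Y$ unchanged or inserts a redundant turn into it.
\end{proof}

All our embeddings will be obtained by replacing letters with blocks of letters.

\begin{DEF}
Let $X$ be a substructure of $\Psi$. Choose a free path $b(\varnothing)$, and for each node $uc$ of $X$ choose a nonempty word $b(uc)$ whose length depends only on the length of $u$, so that:
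\begin{itemize}
\item[(D1)] if $c\in\{L,R\}$, then $b(uc)\in\{L,R\}^+$;
\item[(D2)] $b(uW)\in\{L,R\}^*W^+$ if $u$ is free, and $b(uW)\in W^+$ if $u$ is waiting;
\item[(D3)] $b(uE)=sEt$, where $t$ is a free path, $s\in\{L,R\}^*$ if $k=2$, and $s\in W^*$ if $k=\omega$; moreover, if $uW$ is a node too, then $b(uW)=b(uE)^\downarrow$;
\item[(D4)] if $c<c'$, then $b(uc)\lex b(uc')$.
\end{itemize}
The map $\phi(c_1c_2\ldots)=b(\varnothing)\,b(c_1)\,b(c_1c_2)\ldots$ is called a \emph{dilation} of $X$.
\end{DEF}

\begin{LEM}\label{lem.dil}
A dilation of $X$ is a lexicographically increasing embedding $X\to\Psi$. It maps every finite diagonal subset of $X$ to a diagonal set of the same type.
\end{LEM}
\begin{proof}
By (D1)--(D3), free nodes go to free paths, waiting nodes to waiting paths, and points to points. By (D4) the map is increasing.

Let $x\lex y$ separate at $u$ by letters $c<c'$. Their images separate inside the blocks $b(uc)$ and $b(uc')$. If $c\ne E$, then $b(uc)$ has no $E$. If $c=E$, then $c'=R$, and the images separate no later than at the first $E$ of $b(uE)$. So if $x$ has no $E$ from the separation on, then neither does $\phi(x)$, and the meet is preserved by \eqref{eq.meet}.

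Otherwise, let $u'E$ be the shortest prefix of $x$ which is longer than $u$ and ends in $E$. The first $E$ of $\phi(x)$ from the separation on is then the first $E$ of $b(u'E)$. Since $x\wedge y=u'W^\omega\in X$, we have $b(u'W)=b(u'E)^\downarrow$, and the meet is again preserved.

Now let $F\subseteq X$ be finite and diagonal. Blocks that follow quiet nodes of $F$ create no events in $\phi(F)$. A fork or a stop creates one event of the same kind and position. An exit or a branching creates one event of the same kind and position, followed by the turns of the word $t$ in (D3). These turns are redundant, as are those of $b(\varnothing)$. So $\phi(F)$ is diagonal and has the type of $F$.
\end{proof}

\begin{LEM}\label{lem.iota}
There is a dilation $\iota$ of $\Psi$ whose image $D$ is diagonal, has exactly one event on every level, and has no exits.
\end{LEM}
\begin{proof}
Put $b(\varnothing)=\varnothing$. To define the blocks that follow the nodes of $\Psi_n$, give these nodes consecutive disjoint intervals of positions. A free node receives three positions. A waiting node receives one position if $k=\omega$, and none if $k=2$.

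In the interval of $u$, the block $b(uc)$ reads $c$ if $u$ is waiting and $k=\omega$. If $u$ is free, it reads $LRR$, $RLW$, $RLE$ or $RRR$ according as $c$ is $L$, $W$, $E$ or $R$. In all other positions it reads $W$ if the word built so far is waiting, and $R$ if it is free.

Conditions (D1)--(D4) hold. The interval of a free node contains two forks and then a stop (if $k=\omega$) or a branching (if $k=2$). The interval of a waiting node, when nonempty, contains one branching.
\end{proof}

We fix $\iota$ and $D\cong\Psi$ for the rest of the paper. All the events of $D$ are essential. For each type $\tau$, let $R_\tau(x_1,\dots,x_m)$ mean that $x_1\lex\dots\lex x_m$ and $\{x_1,\dots,x_m\}$ has type $\tau$. Let $\Psi^*$ be the meet-tree $D$ expanded by all the relations $R_\tau$. By Lemma~\ref{lem.dil}, $\iota\circ\phi\in\Emb(\Psi^*,\Psi^*)$ for every dilation $\phi$ of $D$.

\section{Every type is unavoidable}\label{sec.rec}

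\begin{THM}\label{thm.rec}
For every copy $C$ of $\Psi$ in $\Psi$ there is a dilation of $D$ with image in $C$.
\end{THM}
\begin{proof}
Call a free path $v$ \emph{good} if the chain $C\cap v\{L,R\}^*W^\omega$ contains a copy of $\QQ$. Call a waiting path $v$ \emph{good} if $vW^\omega\in C$. We use repeatedly that if a copy of $\QQ$ is split into finitely many parts, then one of the parts contains a copy of $\QQ$. In particular, a good path has good quiet extensions of all greater lengths.

\medskip
Claim 1. If $y\in C$, then every prefix of $y$ which is empty or ends in $E$ extends to a good free path.

Proof. Take $y'>y$ in $C$. The elements of $C$ between $y$ and $y'$ form a copy of $\QQ$. They lie on finitely many rays, because the roots of these rays are prefixes of $y'$. So one of these roots is good. It extends the root of the ray of $y$, and hence the given prefix.

\medskip
Claim 2. A good free path $v$ has two distinct good quiet extensions of the same length, and it has a good extension in $v\{L,R\}^*W$.

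Proof. Take a copy of $\QQ$ witnessing that $v$ is good, and a point $x=vsW^\omega$ in it. Then $vsW$ is good. Apart from finitely many points, the copy is covered by the sets $vs'\{L,R\}^*W^\omega$ with $s'\in\{L,R\}^*$ of length $|s|+1$. Each of these sets lies entirely below $x$ or entirely above $x$. One set on each side contains a copy of $\QQ$ from $C$.

\medskip
Claim 3. Let $v$ be good, and suppose that $v$ is free if $k=2$ and waiting if $k=\omega$. Then there are a quiet extension $vs$ and a free path $t$ such that $vsW^\omega\in C$ and $vsEt$ is good.

Proof. Since $C$ is closed under meets, distinct cones of $C$ at a point lie in distinct cones of $\Psi$. If $k=2$, take any $vsW^\omega\in C$. Then $C$ meets both cones at this point, so some element of $C$ extends $vsE$. If $k=\omega$, then $C$ meets infinitely many cones at $vW^\omega$, so some element of $C$ extends $vW^nE$ for some $n\ge0$. In both cases apply Claim~1.

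\medskip
We now choose the blocks level by level, so that the image of every node of $D$ is good. Claim~1 gives $b(\varnothing)$. On each level there is one event. If it is a fork or a stop, use Claim~2. If it is a branching, use Claim~3 for the letter $E$, and use the truncated block for the letter $W$. Then pass to good quiet extensions of a common, greater length on all branches. This defines a dilation. Every point of $D$ has a waiting prefix followed only by letters $W$, so its image belongs to $C$.
\end{proof}

\section{A Ramsey theorem for types}\label{sec.ramsey}

We choose the blocks of a dilation generically with respect to suitable ultrafilters. These are arranged so that quiet levels and redundant turns disappear from their products.

\subsection{The tools}

For a nonempty finite set $I$, let $S_I$ be the semigroup of $I$-tuples of nonempty words of a common length, under coordinatewise concatenation. When $I$ is ordered and has $m$ elements, we identify $S_I$ with $S_m$.

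Let $\Sigma$ be the inverse limit of the semigroups $\beta S_I$, over nonempty finite $I\subseteq\QQ$, under the restriction maps. It is a compact semigroup in which each map $r\mapsto rr'$ is continuous. The group $\Aut(\QQ,<)$ acts on it continuously by automorphisms. We say that an element of $\Sigma$ \emph{concentrates on} a property if each of its components contains the set of tuples with that property.

\begin{LEM}\label{lem.pq}
There are $p,q\in\Sigma$ with the following properties. Here $p'=p$ if $k=2$, while for $k=\omega$ we let $p'$ be the image of $p$ under the homomorphism that replaces every letter in coordinate $0$ by $W$.
\begin{itemize}
\item[$(a)$] $p$ is an $\Aut(\QQ,<)$-invariant idempotent, and it concentrates on strictly increasing tuples of words over $\{L,R\}$.
\item[$(b)$] $q$ is invariant under the stabilizer of $0$, and it agrees with $p$ on all $I$ with $0\notin I$. It concentrates on tuples whose coordinate $0$ has the form $sEt$, where $t$ is a free path, $s\in\{L,R\}^*$ if $k=2$, and $s\in W^+$ if $k=\omega$.
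\item[$(c)$] $qq=qp=p'q=q$.
\end{itemize}
\end{LEM}
\begin{proof}
The elements that concentrate on strictly increasing tuples of words over $\{L,R\}$ form a closed invariant subsemigroup, which is nonempty by compactness. By Pestov's theorem its fixed points form a nonempty closed subsemigroup. Let $p$ be an idempotent in it. Then $p'$ is an idempotent too.

The elements with the properties listed in $(b)$ form a closed subsemigroup $\Sigma'$, and $p'\Sigma'\cup\Sigma'p\subseteq\Sigma'$. To see that $\Sigma'$ is nonempty, take the image of $p$ under the map that replaces coordinate $0$ by the word of the same length of the form $R\ldots RE$ (if $k=2$) or $W\ldots WE$ (if $k=\omega$). Since $p=pp$, almost all of these words have length at least 2.

The compact set $\Sigma'p$ is a semigroup under the operation $r*r'=rp'r'$, which is continuous in $r$. So there is an $e\in\Sigma'p$ with $ep'e=e$. We also have $ep=e$. Now $q=p'e$ satisfies $(b)$ and $(c)$.
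\end{proof}

Let $X$ be diagonal. For $n\ge0$, \emph{step $n$} of $X$ is the passage from level $n$ to level $n+1$. Its \emph{shape} consists of the number of nodes on level $n$, the list of those which are waiting, and the event on that level, if there is one. A step without an event is \emph{quiet}. We add a \emph{root step}, numbered $-1$, which corresponds to the choice of $b(\varnothing)$.

To each step $n$ we assign an ultrafilter $r^X_n$ on $S_{X_{n+1}}$, which depends only on the shape. For the root step it is coordinate $0$ of $q$. For $n\ge0$, label the nodes of $X_n$ increasingly by rationals, giving the label $0$ to the node of the event, if there is one. Unless stated otherwise, a node of $X_{n+1}$ reads the coordinate that labels its predecessor.
\begin{itemize}
\item For a quiet step use $p$.
\item For a fork use $\tilde pp^+$. Here $\tilde p$ is $p$, with both successors of the fork reading coordinate $0$, and $p^+$ is $p$ with the nodes of $X_{n+1}$ reading distinct increasing coordinates.
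\item For an exit use $q$.
\item For a branching use $q$. If coordinate $0$ is $w$, then the $E$-successor reads $w$ and the $W$-successor reads $w^\downarrow$.
\item For a stop use $pp'$ if $k=\omega$. If $k=2$ use $q$, with the successor reading $w^\downarrow$.
\end{itemize}
In every case, the word read by the successor of a quiet waiting node is replaced by the string of letters $W$ of the same length. By invariance, the choice of labels does not matter. Call a tuple of blocks for a step \emph{admissible} if it satisfies (D1)--(D4), or, for the root step, if it is a free path. Each $r^X_n$ contains the set of admissible tuples.

\begin{LEM}\label{lem.restr}
If $\varnothing\ne Y\subseteq X$, then $r^Y_n$ is the restriction of $r^X_n$ to $Y_{n+1}$.
\end{LEM}
\begin{proof}
If $Y$ omits the node of the event, use the fact that $q$ and $p'$ agree with $p$ away from $0$, together with $pp=p$. If $Y$ contains just one successor of a fork, use $pp=p$. If $Y$ contains just the $E$-successor of a branching, we obtain the ultrafilter of an exit.

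Suppose $Y$ contains just the $W$-successor of a branching. For $k=2$ we obtain the ultrafilter of a stop. For $k=\omega$ the word $w^\downarrow$ is a string of letters $W$, whose length can be read off any other coordinate, so we obtain the ultrafilter of a quiet step. In the remaining cases the event is retained, and the statement follows from invariance.
\end{proof}

Let $-1\le n<n'$ and $\varnothing\ne Y\subseteq D_{n'}$. The prefixes of the words in $Y$ determine the steps $n,\dots,n'-1$ of any subset of $D$ whose level $n'$ is $Y$. Transfer the ultrafilter of step $j$ to $S_Y$ by letting each $v\in Y$ read the word assigned to its prefix of length $j+1$. Let $r[Y;n]$ be the product of the transferred ultrafilters for $j=n,\dots,n'-1$, in this order. By Lemma~\ref{lem.restr}, we get the same product if we transfer the ultrafilters $r^D_j$ instead.

We \emph{reduce} the sequence of steps $n,\dots,n'-1$ of $Y$ as follows. First delete every redundant turn which lies in the sequence together with the exit, branching or root step that made its initial node fresh. Then delete all the quiet steps, retaining one if nothing else is left. Let $\ell[Y;n]$ be the length of the result. Dropping the first step can prevent the deletion of at most one turn, so
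\begin{equation}\label{eq.len}
\ell[Y;n+1]\le\ell[Y;n]+2\qquad\text{if } n+1<n'.
\end{equation}

\begin{LEM}\label{lem.red}
The ultrafilter $r[Y;n]$ is the product of the ultrafilters of the steps in the reduced sequence. In particular, for fixed $m$ and $\ell$ there are only finitely many ultrafilters $r[Y;n]\in\beta S_m$ with $\ell[Y;n]\le\ell$.
\end{LEM}
\begin{proof}
Repeating a coordinate and replacing the letters of a coordinate by $W$ are homomorphisms, so they preserve identities between ultrafilters. We also use two identities between words:
\begin{equation}\label{eq.trunc}
(vw)^\downarrow=vw^\downarrow\ \text{ if $v$ has no $E$},\qquad
(wv)^\downarrow=w^\downarrow W^{|v|}\ \text{ if $w$ has an $E$}.
\end{equation}

We first check that a quiet step is absorbed by an adjacent step on either side. For another quiet step or a fork this follows from $pp=p$. For an exit it follows from $p'q=q=qp$, because the node of an exit is free if $k=2$ and waiting if $k=\omega$. For a branching, and for a stop when $k=2$, it follows from the same identities and \eqref{eq.trunc}. For a stop when $k=\omega$ it follows from $p\cdot pp'=pp'=pp'\cdot p'$. For the root step it follows from $qp=q$.

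Once the quiet steps are removed, a turn contributes $q$ if $k=2$, and $pp'\cdot q=pq$ if $k=\omega$. Since $qq=q=q\cdot pq$, a turn is absorbed by an exit or root step that immediately precedes it on the same branch. By \eqref{eq.trunc}, it is also absorbed by a branching when it follows on the $E$-successor. Deleting the redundant turns from last to first gives the result.
\end{proof}

We construct a dilation $\phi$ of $D$ in steps $n=-1,0,1,\dots$, choosing in step $n$ the blocks for the nodes of $D_{n+1}$. For $Y\subseteq D_{n'}$ and $n<n'$, let $\phi[Y;n]\in S_Y$ be the tuple whose entry at $v$ is the concatenation of the blocks chosen along $v$ in steps $n,\dots,n'-1$.

A \emph{demand} is a pair $(\chi,\ell)$, where $\chi$ is a finite coloring of some $S_m$ and $\ell$ is a positive integer. A demand issued before step $n$ is \emph{met} if
\[
\chi(\phi[Y;n])=\chi(r[Y;n])
\]
for all $n'>n$ and all $m$-element sets $Y\subseteq D_{n'}$ with $\ell[Y;n]\le\ell$.

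\begin{LEM}\label{lem.fusion}
Suppose that before each step we issue finitely many demands, which may depend on the blocks chosen so far. Then the blocks can be chosen so that all the demands are met.
\end{LEM}
\begin{proof}
Consider a demand $(\chi,\ell)$ issued before step $n$, where $\chi$ colors $S_m$. Each $\bar u\in(D_{n+1})^m$ defines a homomorphism $S_{D_{n+1}}\to S_m$, which we write as $w\mapsto w_{\bar u}$. Let $r_{\bar u}$ be the image of $r^D_n$ under it. Let $\mathcal R$ be the set of ultrafilters $r[Y;n+1]\in\beta S_m$ with $\ell[Y;n+1]\le\ell+2$. It is finite by Lemma~\ref{lem.red}. Hence $r^D_n$-almost all $w$ satisfy
\[
\chi(w_{\bar u})=\chi(r_{\bar u})\quad\text{and}\quad \chi(w_{\bar u}r)=\chi(r_{\bar u}r)\qquad\text{for all $\bar u$ and all } r\in\mathcal R.
\]
In step $n$ choose an admissible $w$ which satisfies these conditions for each of the finitely many current demands. Before step $n+1$, issue in addition the demands $(\chi_{\bar u},\ell+2)$, where $\chi_{\bar u}(v)=\chi(w_{\bar u}v)$.

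We verify all the demands simultaneously, by induction on $n'-n$. Given $Y$, let $\bar u$ list the prefixes of length $n+1$ of its elements. The case $n'=n+1$ is the first condition above. If $n'>n+1$, then \eqref{eq.len}, the induction hypothesis and the second condition give
\[
\chi(\phi[Y;n])=\chi_{\bar u}(\phi[Y;n+1])=\chi_{\bar u}(r[Y;n+1])=\chi(r_{\bar u}\,r[Y;n+1])=\chi(r[Y;n]).\qedhere
\]
\end{proof}

\subsection{The finite case}

\begin{THM}\label{thm.fin}
$T(B,\Psi^*)=1$ for every finite substructure $B$ of $\Psi^*$.
\end{THM}
\begin{proof}
Let $B$ have $m$ elements and type $\tau$. Embeddings of $B$ preserve $\lex$, so a finite coloring of $\Emb(B,\Psi^*)$ is a coloring $\gamma$ of the copies of $B$. Define $\chi$ on $S_m$ by
\[
\chi(w_1,\dots,w_m)=\gamma\bigl(\iota\{w_1W^\omega,\dots,w_mW^\omega\}\bigr)
\]
whenever the right-hand side is defined, and arbitrarily otherwise. Let $\phi$ be a dilation which meets the demand $(\chi,|\tau|+1)$ issued before the root step.

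Let $F$ be a copy of $B$ in $\Psi^*$, and let $n'$ exceed the levels of all the events of $F$. The reduced sequence of steps $-1,\dots,n'-1$ of $F_{n'}$ consists of the root step and the events of $\tau$. By Lemma~\ref{lem.red}, $r[F_{n'};-1]$ does not depend on $F$. Therefore
\[
\gamma(\iota\phi(F))=\chi(\phi[F_{n'};-1])=\chi(r[F_{n'};-1])
\]
does not depend on $F$, and $\iota\circ\phi$ is the required self-embedding of $\Psi^*$.
\end{proof}

\subsection{The Borel case}

We give $\Emb(\Psi^*,\Psi^*)$ the topology of pointwise convergence.

\begin{THM}\label{thm.borel}
For every finite Borel coloring $\gamma$ of $\Emb(\Psi^*,\Psi^*)$ there is an $\eta\in\Emb(\Psi^*,\Psi^*)$ such that $\gamma$ is constant on $\eta\circ\Emb(\Psi^*,\Psi^*)$.
\end{THM}
\begin{proof}
It suffices to treat two colors. A sequence $\mathbf w=(w^{-1},w^0,w^1,\dots)$ of admissible tuples $w^j\in S_{D_{j+1}}$ defines a dilation $\phi_{\mathbf w}$ of $D$. The image of each point depends on finitely many terms of the sequence, so the map $\mathbf w\mapsto\iota\circ\phi_{\mathbf w}$ is continuous.

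\medskip
Claim 1. To each finite admissible sequence $\mathbf s=(w^{-1},\dots,w^{j-1})$, including the empty one, we can assign a set $U(\mathbf s)\in r^D_j$ of admissible tuples, so that $\gamma(\iota\circ\phi_{\mathbf w})$ is the same for all $\mathbf w$ which satisfy $w^j\in U(w^{-1},\dots,w^{j-1})$ for every $j\ge-1$.

Proof. In round $j$ of a game, the first player picks a set of admissible tuples belonging to $r^D_j$, and the second picks an element $w^j$ of it. The first player wins if $\gamma(\iota\circ\phi_{\mathbf w})=0$. By Martin's theorem, one of them has a winning strategy. A winning strategy for the first player is an assignment of the required kind.

Suppose the second player has a winning strategy. In any position, the set of all answers that this strategy can give belongs to $r^D_j$, since otherwise the first player could play the admissible tuples outside it. Take this set as $U(\mathbf s)$, and for each of its elements fix a move of the first player that provokes it. This defines $U$ recursively along the sequences that obey it, and all the resulting $\mathbf w$ have color 1. On other sequences define $U$ arbitrarily.

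\medskip
Claim 2. Let $f\in\Emb(\Psi^*,\Psi^*)$, and let $n_0<n_1<\dots$ be the levels of the essential events of $f(D)$. Then the event of $f(D)$ on level $n_j$ equals the event of $D$ on level $j$. Moreover, $x\in D$ extends the $i$th node of $D_j$ if and only if $f(x)$ extends the $i$th node of $f(D)_{n_j}$.

Proof. Forks and branchings are essential, so the infinite set $f(D)$ has infinitely many essential events. Given $x$ and $n$, choose a finite $F\subseteq D$ containing $x$ with $F_n=D_n$ and $f(F)_n=f(D)_n$. Whether an event is essential depends only on the earlier events and the next one. So for large $n$ the type of $F$ begins with the events of $D$ on levels $0,\dots,j$, and the type of $f(F)$ begins with the events of $f(D)$ on levels $n_0,\dots,n_j$. These two types are equal. The type and the lexicographic rank of an element determine the nodes through which it passes, and $f$ preserves the rank.

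\medskip
We now apply Lemma~\ref{lem.fusion}. Before the root step, issue the demand $(\chi,1)$, where $\chi$ is the indicator function of $U(\varnothing)$. Before step $n\ge0$, consider all sequences $-1=n_{-1}<n_0<\dots<n_j=n$ and all nonempty $Y\subseteq D_n$. Writing $Y|n_i$ for the set of prefixes of length $n_i$, form
\[
\mathbf s=\bigl(\phi[Y|n_0;n_{-1}],\ \phi[Y|n_1;n_0],\ \dots,\ \phi[Y|n_j;n_{j-1}]\bigr).
\]
Whenever $\mathbf s$ is a finite admissible sequence, issue the demand $(\chi,1)$, where $\chi$ is the indicator function of $U(\mathbf s)$. Let $\phi$ meet all these demands.

Take any $f\in\Emb(\Psi^*,\Psi^*)$, let $n_j$ be as in Claim~2, and put $n_{-1}=-1$. Let $w^j=\phi[f(D)_{n_{j+1}};n_j]$. The steps $n_j,\dots,n_{j+1}-1$ of $f(D)$ consist of one essential event, or the root step, followed by quiet steps and redundant turns. They reduce to a single step, which has the shape of step $j$ of $D$. Hence $r[f(D)_{n_{j+1}};n_j]=r^D_j$ by Lemma~\ref{lem.red}.

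By induction on $j$, our demands now give $w^j\in U(w^{-1},\dots,w^{j-1})$ for all $j$. By Claim~2, $\phi\circ f=\phi_{\mathbf w}$. By Claim~1, $\gamma(\iota\circ\phi\circ f)$ does not depend on $f$, so we can take $\eta=\iota\circ\phi$.
\end{proof}

\section{The big Ramsey structure and its optimality}\label{sec.opt}

Theorems~\ref{thm.rec}, \ref{thm.fin} and \ref{thm.borel}, together with Lemma~\ref{lem.dil}, give the main result.

\begin{THM}\label{thm.main}
For $k\in\{2,\omega\}$, the structure $\Psi^*$ is a generalized big Ramsey structure for the homogeneous pseudotree $\Psi_k$. It satisfies the Ramsey theorem for Borel colorings of its self-embeddings.
\end{THM}

Let us spell this out for the pseudotree itself, represented as $D$. Let $A$ be a finite substructure. The \emph{type} of an embedding $A\to D$ consists of the type of its image and the lexicographic order induced on $A$. By Lemma~\ref{lem.sub}, two embeddings have the same type if and only if they induce the same expansion of $A$. Let $\mathcal T(A)$ be the set of these types. By Lemmas~\ref{lem.dil} and~\ref{lem.iota}, it consists of the types of all the embeddings $A\to\Psi$ with diagonal image.

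\begin{COR}\label{cor.opt}
Let $A$ be a finite substructure of $D$.
\begin{itemize}
\item[$(a)$] For every finite coloring of $\Emb(A,D)$ and every finite $\mathcal T_0\subseteq\mathcal T(A)$, there is a copy of $\Psi$ in $D$ in which the embeddings of each type from $\mathcal T_0$ are monochromatic.
\item[$(b)$] The embeddings of any given type in $\mathcal T(A)$ form an unavoidable set, which cannot be split into two unavoidable sets.
\item[$(c)$] $T(A,\Psi)=|\mathcal T(A)|$, and this is finite if and only if $A$ is a chain.
\item[$(d)$] If $A$ is not a chain, then the finiteness of $\mathcal T_0$ in $(a)$ is necessary. There is a $2$-coloring of $\Emb(A,D)$ such that, in every copy of $\Psi$, infinitely many types receive both colors.
\end{itemize}
\end{COR}
\begin{proof}
Statement $(a)$ follows by applying (B2) once for each type in $\mathcal T_0$, and $(b)$ follows from (B1) and $(a)$. The equality in $(c)$ follows from $(a)$ and $(b)$.

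Consider a diagonal chain with $m$ elements. By \eqref{eq.meet}, all its exits lie on the branch of its largest element. It has $m-1$ forks and branchings in total, and at most $m-1$ stops off that branch. Between two consecutive events of these kinds, before the first and after the last, at most three events are essential. So the length of the type is bounded in terms of $m$, and $\mathcal T(A)$ is finite if $A$ is a chain.

Suppose $A$ is not a chain. Take a diagonal copy of $A$ and two maximal points in it. Replace them by points above them whose further turns occur on high levels, alternately on the two branches, $j$ times on each. This gives diagonal copies $F^j$ of $A$, all with the same least element. A turn that follows a turn on the other branch is not redundant, so the lengths of the types of the $F^j$ tend to infinity. This completes $(c)$.

For $(d)$, color an embedding $1$ if the type of its image is longer than the number of letters $E$ in the least element of its image, and $0$ otherwise. Given a copy $C\subseteq D$, let $\phi:D\to C$ be a dilation from Theorem~\ref{thm.rec}. For large $j$, the set $\phi\iota(F^j)$ has color $1$. Now prefix all the words of $F^j$ by one free path with sufficiently many turns. The type does not change, and dilations do not decrease the number of letters $E$. So we obtain a set in $C$ of the same type and of color $0$.
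\end{proof}

Thus the types can be neither merged nor refined, whether there are finitely or infinitely many of them. The infinitude of the degrees in $(c)$ is the theorem of \cite{cew}, and their finiteness for $k=2$ is the theorem of \cite{cdw}.

As an illustration, let us count the types of a chain $x<y$. There is one type in which $x$ and $y$ separate at a branching. Otherwise they separate at a fork, and the only later event on the branch of $x$ is its stop. If the final stop of $y$ comes first, there are two types, according as $y$ turns after the fork or not.

If the stop of $x$ comes first and $y$ is free at that level, there are four types: $y$ may or may not turn before that stop, and may or may not turn after it. For $k=\omega$ it can also happen that $y$ is waiting at that level, with or without an earlier turn, which gives two more types. The totals are $7$ for $k=2$, as in \cite{cdw}, and $9$ for $k=\omega$, which matches the lower bound in \cite{cew}.

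\section{The completion flow}\label{sec.flow}

Let $G$ be the automorphism group of the meet-tree $D$. A \emph{flow} is a compact Hausdorff space $Y$ with a continuous right action of $G$. The action extends continuously to $\Emb(D,D)$, the left completion of $G$, by $y\eta=\lim yg_i$ whenever $g_i\to\eta$ pointwise. Following \cite{zucker}, we call $y$ a \emph{completion point} if $y\eta G$ is dense in $Y$ for every $\eta\in\Emb(D,D)$. A \emph{completion flow} is a flow with a completion point.

The interpretations of the symbols $R_\tau$ on $D$ form a compact metrizable flow, on which $\eta$ acts by pulling back relations. Let $x^*$ be the point given by $\Psi^*$, and let $X$ be the closure of its orbit. Since there are infinitely many types, a finite set may have no type at a point of $X$. Let $X_0$ consist of those points at which every nonempty finite set has a type. This is a $G_\delta$ set containing the orbit of $x^*$, so it is dense in $X$.

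\begin{THM}
The point $x^*$ is a completion point of $X$. If $y$ is a completion point of a flow $Y$, and $\pi:Y\to X$ is a continuous $G$-map with $\pi(y)=x^*$, then $\pi^{-1}(z)$ is a singleton for every $z\in X_0$.
\end{THM}
\begin{proof}
Let $\eta\in\Emb(D,D)$. By (B1) there is an $\eta'\in\Emb(D,D)$ such that $\eta\eta'$ preserves types. Then $x^*=x^*\eta\eta'$ lies in the closure of $x^*\eta G$. So $x^*$ is a completion point.

The map $\pi$ is onto, since its image is closed and contains $x^*G$. Fix $z\in X_0$, a continuous function $h:Y\to[0,1]$ and $\varepsilon>0$. By compactness there is a finite substructure $A$ such that $|h(y'g)-h(y')|<\varepsilon$ for all $y'\in Y$ and all $g$ which fix $A$ pointwise. Hence $g|A$ determines $h(yg)$ up to $\varepsilon$. So there is a finite coloring of $\Emb(A,D)$ such that $|h(yg)-h(yg')|<3\varepsilon$ whenever $g|A$ and $g'|A$ have the same color.

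Let $O\subseteq X$ be the clopen set of points at which $A$ has the same lexicographic order and type as at $z$. By (B2) there is an $\eta\in\Emb(\Psi^*,\Psi^*)$ such that all the maps $\eta g|A$ with $x^*g\in O$ have the same color. Each $y\eta g$ is a limit of points $yg'$ with $g'|A=\eta g|A$. Therefore $h$ varies by at most $3\varepsilon$ on the set $\{y\eta g:x^*g\in O\}$.

Since $y\eta G$ is dense in $Y$ and $\pi(y\eta g)=x^*g$, this set is dense in $\pi^{-1}(O)$. So $h$ varies by at most $3\varepsilon$ on $\pi^{-1}(z)$. As $h$ and $\varepsilon$ were arbitrary, $\pi^{-1}(z)$ is a singleton.
\end{proof}

When there are finitely many types of each size, the analogue of $X_0$ is the whole flow, and this property says that the pointed flow has no proper extension among completion flows. In that case the flow is in fact the universal completion flow \cite{zucker}. We do not claim that $X$ is universal.

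\paragraph{Open problem 1.} Does $\Aut(\Psi)$ have a universal completion flow?

\bigskip
For $3\le k<\omega$, a copy of the pseudotree with $k$ cones at each element must enter all $k-1$ new rays at each of its points. An embedding can then insert alternating turns on two of these rays at once, so our types are no longer unavoidable.

\paragraph{Open problem 2.} Do these pseudotrees admit generalized big Ramsey structures?

\end{document}
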